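\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Principal symbols and Weyl's law via Davies--Gaffney estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
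\newcommand{\eps}{\varepsilon}
\newcommand{\skp}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the operator of a closed sectorial form on $L^2$ of a metric measure space, with Davies--Gaffney estimates for its semigroup. No differential structure, positivity or conservation property is assumed. We show that $L$ has a bounded measurable principal symbol. On rectifiable spaces, wherever this symbol is elliptic, the operators $(tL)^Me^{-tL}$ agree asymptotically with the convolution operators obtained by freezing it.

The main consequence is that a Gaussian upper bound alone implies Weyl's law, for every self-adjoint operator on a subset of $\R^n$ of finite measure. Polynomial decay of the heat kernel of any order larger than $n+2$ is enough, whereas order $n+2$ is not. On rectifiable spaces we obtain a necessary and sufficient condition for Weyl's law, and heat trace asymptotics for non-self-adjoint systems.
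\end{abstract}

\tableofcontents

\section{Introduction and main results}

Classical Littlewood--Paley theory is built from convolution operators. For a second order elliptic operator $L$ with smooth coefficients and principal symbol $a(x,\xi)$, this remains true to leading order: if $\psi(z)=z^Me^{-z}$, then $\psi(t^2L)$ is approximated, as $t\to0$, by
\begin{equation}\label{classical}
 G_tf(x)=\frac1{(2\pi)^n}\int_{\R^n}e^{ix\cdot\xi}\,\psi\big(t^2a(x,\xi)\big)\hat f(\xi)\,d\xi .
\end{equation}
Taking traces leads to Weyl's law for the eigenvalues of $L$.

A large theory has been developed in order to do without \eqref{classical}. It starts from an abstract operator whose semigroup obeys Gaussian or Davies--Gaffney estimates. It includes singular integrals \cite{BK}, spectral multipliers \cite{DOS}, Hardy and BMO spaces \cite{HLMMY}, the paraproducts that Frey \cite{Frey} constructed from the operators $\psi(t^2L)$, and the $T(1)$-theorem of Frey and Kunstmann \cite{FK}. When a first order calculus is needed, a carr\'e du champ is added as a further axiom, as in \cite{BF}. This leaves open what the operators admitted by the axioms look like, and whether anything remains of \eqref{classical}.

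We show that, for operators defined by sectorial forms, the off-diagonal estimates themselves produce a principal symbol, and that upper bounds force exact asymptotics. The simplest case reads as follows. Here $\cN(\lambda)$ is the number of eigenvalues not exceeding $\lambda$, and $c_n$ is $(2\pi)^{-n}$ times the volume of the unit ball.

\begin{Theorem}\label{T1}
Let $\Omega\subseteq\R^n$ be measurable with $0<|\Omega|<\infty$. Let $L$ be any non-negative self-adjoint operator in $L^2(\Omega)$ such that, for some $\delta>0$, the operators $e^{-tL}$ have kernels with
\begin{equation}\label{poisson}
 |p_t(x,y)|\le Ct^{-n/2}\Big(1+\frac{|x-y|}{\sqrt t}\Big)^{-n-2-\delta},\qquad 0<t\le1 .
\end{equation}
Then there is a bounded, measurable, uniformly positive definite real matrix function $A$ on $\Omega$ such that
\begin{equation}\label{weyl-intro}
 \lim_{\lambda\to\infty}\lambda^{-n/2}\cN(\lambda)=c_n\int_\Omega\frac{dx}{\sqrt{\det A(x)}}
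\end{equation}
and
\begin{equation}\label{clt}
 \lim_{t\to0}\,t^{n/2}\int_\Omega\int_\Omega\bigg|p_t(x,y)-\frac{e^{-A(x)^{-1}(x-y)\cdot(x-y)/4t}}{(4\pi t)^{n/2}\sqrt{\det A(x)}}\bigg|^2dy\,dx=0 .
\end{equation}
For $\delta=0$, the limit in \eqref{weyl-intro} need not exist.
\end{Theorem}

The kernel may be complex and nowhere continuous, no lower bound is imposed on it, and the form domain is not assumed to contain any non-zero smooth function.

Weyl's law is known for many rough operators. We mention elliptic operators with measurable coefficients \cite{BS}, rough Riemannian metrics \cite{BNR}, singular magnetic Schr\"odinger operators \cite{Frank}, the Anderson Hamiltonian \cite{Mouzard} and Laplacians on RCD spaces \cite{AHT,ZZ}. These proofs start from a given differential expression or from a curvature condition. From abstract heat kernel hypotheses, to our knowledge, only the order of growth of $\cN$ has been derived, see e.g.\ \cite{Pesenson}.

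The first step is to find the matrix $A$. This can be done on any metric measure space.

\begin{Theorem}\label{T2}
Let $L$ be the operator of a closed sectorial form in $L^2(X;\C^N)$, and let its semigroup satisfy $L^2$ off-diagonal estimates of some order $\gamma>1$. Then it satisfies Davies--Gaffney estimates. Moreover, there is a symmetric bilinear map $\Gamma$ from pairs of bounded real Lipschitz functions to $L^\infty(X;\C^{N\times N})$ such that
\[
 e^{-i\phi/t}\,e^{-t^2L}\,e^{i\phi/t}\to e^{-\Gamma(\phi,\phi)}\qquad\text{strongly as }t\to0 .
\]
\end{Theorem}

Theorem \ref{carre} in fact characterizes Davies--Gaffney estimates by the existence of such a carr\'e du champ. In Lipschitz coordinates $\kappa$, the principal symbol of $L$ is $a(\cdot,\xi)=\Gamma(\xi\cdot\kappa,\xi\cdot\kappa)$.

Strong convergence yields only the lower bound in \eqref{weyl-intro}. For the upper bound one must exclude functions that have low energy for $L$ but oscillate rapidly in space. No G\aa rding or Poincar\'e inequality is available for this purpose. The next result takes their place. It requires no kernel bounds.

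\begin{Theorem}\label{T3}
Let $L$ be as in Theorem \ref{T2}, and let $\psi(z)=z^Me^{-z}$ with an integer $M\ge0$. In every chart, as specified in Theorem \ref{freeze}, the difference $\psi(t^2L)f-G_tf$ tends to zero in measure on the set where the symbol is elliptic, uniformly for $\|f\|_{L^2}\le1$.
\end{Theorem}

From this we deduce Theorem \ref{weyl}, the general form of Theorem \ref{T1}. For a self-adjoint operator as in Theorem \ref{T2} on an $n$-rectifiable space of finite measure, with $\tr e^{-tL}=O(t^{-n/2})$, Weyl's law holds with its classical constant if and only if the rescaled diagonal of the heat kernel is uniformly integrable. The closest earlier result is the criterion of Ambrosio, Honda and Tewodrose \cite{AHT} for the Laplacian of an RCD space. Some condition is needed even there \cite{DHPW}.

Several ingredients come from earlier work. The identity \eqref{identity} is familiar for diffusions \cite{BH} and, for Schr\"odinger operators, is a version of the IMS localization formula. The passage from it to Gaussian decay is Davies' method \cite{Davies}; the converse is what we need. Lemma \ref{lower} is a coherent state argument, cf.\ \cite{Frank}. The use of a weak type $(1,1)$ estimate in Lemma \ref{allard} is the idea behind Allard's strong constancy lemma \cite{Allard}. It also underlies \cite{DPR}, which was applied to Dirichlet forms in \cite{EM}.

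Our results concern operators of second order, that is, the case $m=1$ of \cite{Frey}; see Remark \ref{order}. They use accretivity and not only a bounded $H^\infty$-calculus, and they give no remainder estimate.

Section 2 contains the setting and three elementary lemmas. Theorem \ref{T2} is proved in Section 3. Section 4 contains the proofs of Theorems \ref{T3} and \ref{T1}, followed by applications to degenerate equations, varifolds and spectral multipliers.

The notation $a\lesssim b$ stands for $a\le Cb$, where $C$ does not depend on $t$ or on the functions being estimated.

\section{Preliminaries}

Let $(X,d)$ be a complete separable metric space with a non-zero $\sigma$-finite Borel measure $\mu$. Doubling is not required. A measurable set $\Omega\subseteq\R^n$ is included by taking $X=\R^n$ and $d\mu=\one_\Omega\,dx$. We put $H:=L^2(X;\C^N)$, with norm $\|\cdot\|$. Inner products and forms are linear in the first variable.

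The space of bounded real Lipschitz functions is $\Lip_b(X)$, and $\Lip(\phi)$ is the Lipschitz constant. The symbol $|\cdot|$ denotes Euclidean norms, the Hilbert--Schmidt norm of a matrix, and Lebesgue measure. Schatten norms are written $\|\cdot\|_{\cS^p}$.

\subsection{Sectorial forms and functional calculus}

Let $0\le\omega<\pi/2$ and $S_\omega:=\{re^{i\theta}:r\ge0,\ |\theta|\le\omega\}$. We call an operator $L$ in a Hilbert space \emph{$\omega$-accretive} if it is associated with a densely defined closed form $\fa$, with domain $V$, such that $\fa(u):=\fa(u,u)\in S_\omega$ for all $u\in V$. The case $\omega=0$ is that of non-negative self-adjoint operators. For $0<t\le1$ we set
\[
 P_t:=e^{-t^2L},\qquad \fa_t(v,u):=t^{-2}\skp{v-P_tv,u},\qquad \|u\|_{V,t}^2:=\|u\|^2+t^2\re\fa(u).
\]
The operators $P_t$ are contractions, and $\re\fa$, extended by $+\infty$, is lower semicontinuous. By \cite[Lemma 1.56]{Ouhabaz},
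\begin{equation}\label{approx}
 u\in V\iff\sup_{0<t\le1}\re\fa_t(u)<\infty,\qquad\text{and}\qquad
 \lim_{t\to0}\fa_t(v,u)=\fa(v,u)\quad(v,u\in V).
\end{equation}
Below, $\eps(t)$ denotes a function on $(0,1]$ that tends to $0$ as $t\to0$ and may change from line to line.

\begin{Lemma}\label{small}
If $\ell$ is a continuous linear or antilinear functional on $V$, then $t|\ell(w)|\le\eps(t)\|w\|_{V,t}$ for all $w\in V$.
\end{Lemma}

\begin{proof}
Since $H$ is dense in the dual of $V$, for each $\eta>0$ there is $C_\eta$ with $|\ell(w)|\le\eta\|w\|_{V,1}+C_\eta\|w\|$. Thus $t|\ell(w)|\le(\eta+tC_\eta)\|w\|_{V,t}$.
\end{proof}

\begin{Lemma}\label{rational}
Let $\psi(z)=z^Me^{-z}$ and $\eta>0$. There is a finite sum $r(z)=\sum_lc_l(\lambda_l+z)^{-1}$, with $-\lambda_l\notin S_\omega$, such that $\|\psi(B)-r(B)\|\le\eta$ for every $\omega$-accretive operator $B$.
\end{Lemma}

\begin{proof}
Write $\psi(B)$ as a Cauchy integral over the boundary of $S_\theta-1$, where $\omega<\theta<\pi/2$. As $\|(z-B)^{-1}\|\le1/\dist(z,S_\omega)$, the resolvent is bounded and Lipschitz on this contour, uniformly in $B$. Truncate the contour and take a Riemann sum.
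\end{proof}

\subsection{Charts and convergence in measure}

\begin{Def}
An \emph{$n$-dimensional chart} consists of a compact set $K\subseteq X$ of finite measure and a bounded Lipschitz map $\kappa:X\to\R^n$ that is injective on $K$ and satisfies $\kappa_*(\mu|_K)=\rho\,dy$ for some $\rho\in L^1(\R^n)$. An \emph{atlas} is a countable family of charts whose sets $K$ are disjoint and cover almost all of $X$.
\end{Def}

An $n$-rectifiable space has an $n$-dimensional atlas. Here rectifiability means that $\mu$ is absolutely continuous with respect to the Hausdorff measure $\mathcal H^n$ and is carried by countably many Lipschitz images of subsets of $\R^n$. Indeed, by \cite{Kirchheim} almost all of such a space splits into bi-Lipschitz copies of compact subsets of $\R^n$, and Lipschitz coordinates extend to $X$.

Given a chart, we put $E:=\{y\in\kappa(K):\rho(y)>0\}$ and use $\kappa$ to identify subsets of $K$, and functions on $K$, with their counterparts in $E$. Define $U:H\to L^2(\R^n;\C^N)$ by $Uf:=\rho^{1/2}f$ on $E$ and $Uf:=0$ elsewhere. Then
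\[
 U^*U=\one_K,\qquad UU^*=\one_E,\qquad U\big((\chi\circ\kappa)f\big)=\chi\,Uf
\]
for bounded Borel functions $\chi$. Note that $|E|<\infty$.

For an operator $S$ from a Hilbert space into an $L^2$ space, let
\[
 [S](y):=\sum_i|Se_i(y)|^2,
\]
where $(e_i)$ is an orthonormal basis. If $S$ has a kernel, this is the squared $L^2$ norm of its row at $y$. We have $\int[S]=\|S\|_{\cS^2}^2$ and $[SB]\le\|B\|^2[S]$, and $[S]^{1/2}$ obeys the triangle inequality in $S$.

\begin{Def}
Let $F\subseteq\R^n$ have finite measure. A family of linear maps $S_t$ from $H$ to measurable functions on $F$ is \emph{negligible on $F$} if for every $\eps>0$
\[
 \lim_{t\to0}\ \sup_{\|f\|\le1}\big|\{y\in F:|S_tf(y)|>\eps\}\big|=0 .
\]
\end{Def}

This property is preserved by finite sums of families and finite unions of sets. The usual randomization argument extends it to square functions.

\begin{Lemma}\label{random}
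If $(S_t)$ is negligible on $F$ and $\sum_i\|f_{i,t}\|^2\le C$, then $\sum_i|S_tf_{i,t}|^2\to0$ in measure on $F$.
\end{Lemma}

\begin{proof}
First let the sum be finite, and put $f:=\sum_i\pm f_{i,t}$ with independent random signs. If $\sum_i|S_tf_{i,t}(y)|^2>4\eps^2$, the Paley--Zygmund inequality gives $|S_tf(y)|>\eps$ with probability at least $3/16$. With $R^2:=32C/3$, the event $\|f\|>R$ has probability at most $3/32$. By Fubini's theorem,
\[
 \frac3{32}\,\Big|\Big\{\sum_i|S_tf_{i,t}|^2>4\eps^2\Big\}\Big|\le\sup_{\|f\|\le R}\big|\{|S_tf|>\eps\}\big| .
\]
This bound passes to infinite sums by monotone convergence.
\end{proof}

\subsection{Assumptions on the operator}

\begin{enumerate}
\item[\textbf{(H1)}] $L$ is $\omega$-accretive in $H$ for some $\omega<\pi/2$, with form $\fa$ and form domain $V$.
\item[\textbf{(H2)}] There is $\gamma>1$ such that, for all Borel sets $Y,Y'\subseteq X$ and $0<t\le1$,
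\[
 \|\one_{Y'}e^{-tL}\one_Y\|\le C\Big(1+\frac{\dist(Y,Y')^2}t\Big)^{-\gamma}.
\]
\end{enumerate}
Both hold for the self-adjoint operators of \cite{HLMMY} and for uniformly elliptic divergence form operators with bounded complex coefficients. In Section \ref{sec-weyl} we add a bound on the size of the spectrum.
\begin{enumerate}
\item[\textbf{(H3)}] $\mu(X)<\infty$, the space $X$ has an $n$-dimensional atlas, and $\|P_t\|_{\cS^2}^2\le Ct^{-n}$ for $0<t\le1$.
\end{enumerate}

\section{Davies--Gaffney estimates revisited}

\subsection{The carr\'e du champ}

If a real function $\phi$ multiplies $V$ into itself, we write
\[
 \fb_\phi(v,u):=\fa(\phi v,u)-\fa(v,\phi u)
\]
for the form of the commutator $[L,\phi]$. We abbreviate $\Gamma(\phi,\phi)$ to $\Gamma(\phi)$.

\begin{Theorem}\label{carre}
Let $L$ satisfy {\rm(H1)}. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $L$ satisfies {\rm(H2)}.
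\item[\rm(ii)] There is $c>0$ with $\|\one_{Y'}e^{-tL}\one_Y\|\le\exp(-\dist(Y,Y')^2/4ct)$ for all Borel sets $Y,Y'$ and all $t>0$.
\item[\rm(iii)] Every $\phi\in\Lip_b(X)$ multiplies $V$ into itself, and there is a symmetric bilinear map $\Gamma:\Lip_b(X)^2\to L^\infty(X;\C^{N\times N})$ with $\|\Gamma(\phi)\|_\infty\lesssim\Lip(\phi)^2$ and
\begin{equation}\label{identity}
 \fa(e^{i\phi}v,e^{i\phi}u)=\fa(v,u)+i\fb_\phi(v,u)+\skp{\Gamma(\phi)v,u},\qquad v,u\in V .
\end{equation}
\end{enumerate}
In this case, the matrices $\Gamma(\phi)(x)$ have numerical range in $S_\omega$ almost everywhere, and $\Gamma(\phi,\theta)$ vanishes almost everywhere on any Borel set on which $\phi$ is constant. Moreover, for bounded complex Lipschitz functions $\chi$,
\begin{equation}\label{mult}
 \|\chi u\|_{V,t}\lesssim\big(\|\chi\|_\infty+t\Lip(\chi)\big)\|u\|_{V,t}.
\end{equation}
\end{Theorem}

The point is that decay away from the diagonal amounts to smoothness under modulation, as in Bernstein's inverse theorem of approximation theory. Decreasing $\gamma$, we may write $2\gamma=2+\delta$ with $0<\delta<1$.

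\begin{Lemma}\label{bernstein}
Assume {\rm(H1)} and {\rm(H2)}. Let $\phi\in\Lip_b(X)$ with $\Lip(\phi)\le1$, and put $T_t(\alpha):=e^{-i\alpha\phi}P_te^{i\alpha\phi}$ for $\alpha\in\R$. Then
\[
 \|T_t''(\alpha)\|\lesssim t^2,\qquad\|T_t''(\alpha)-T_t''(0)\|\lesssim t^{2+\delta}|\alpha|^\delta .
\]
\end{Lemma}

\begin{proof}
For $r\ge t$, split $X$ into the slabs $Y_k:=\{kr\le\phi<(k+1)r\}$, and let
\[
 B^{(r)}:=\sum_{|k-l|\le1}\one_{Y_k}P_t\one_{Y_l}
\]
be the tridiagonal part of $P_t$. We have $\dist(Y_k,Y_l)\ge(|k-l|-1)r$, and the norm of a single diagonal is the largest norm of its blocks. Hence (H2) gives
\[
 \|P_t-B^{(r)}\|\lesssim\sum_{m\ge1}(mr/t)^{-2-\delta}\lesssim(t/r)^{2+\delta}.
\]
Put $B_0:=B^{(t)}$ and $B_j:=B^{(2^jt)}-B^{(2^{j-1}t)}$ for $j\ge1$. Then $P_t=\sum_jB_j$, and the sum is finite since $\phi$ is bounded. The operator $B_j$ is tridiagonal for the slabs of width $2^jt$, and $\|B_j\|\lesssim2^{-j(2+\delta)}$.

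If $B$ is tridiagonal for the slabs of width $r$, so is $[\phi,B]$, and $\|[\phi,B]\|\le9r\|B\|$. To see this, replace $\phi$ by $\phi-kr$ in the $k$-th row of blocks. The $m$-th derivative of $e^{-i\alpha\phi}B_je^{i\alpha\phi}$ therefore has norm at most $(9\cdot2^jt)^m\|B_j\|$. Taking $m=2$ and $m=3$, we get $\|T_t''(\alpha)\|\lesssim t^2\sum_j2^{-j\delta}$ and
\[
 \|T_t''(\alpha)-T_t''(0)\|\lesssim t^2\sum_{j\ge0}2^{-j\delta}\min(1,2^jt|\alpha|)\lesssim t^2(t|\alpha|)^\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{carre}]
Clearly (ii) implies (i). Assume (i).

\emph{Multipliers of $V$.} Let $u\in V$ and $\Lip(\phi)\le1$. The function $g(\alpha):=\re\fa_t(e^{i\alpha\phi}u)$ is non-negative because $P_t$ is a contraction, and $|g''|\lesssim\|u\|^2$ by Lemma \ref{bernstein}. Thus
\[
 g(\alpha)\le g(\alpha)+g(-\alpha)\le2g(0)+C\alpha^2\|u\|^2 .
\]
By \eqref{approx} and scaling, for every $\phi\in\Lip_b(X)$ we obtain $e^{i\phi}u\in V$ and
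\[
 \re\fa(e^{i\phi}u)\le2\re\fa(u)+C\Lip(\phi)^2\|u\|^2 .
\]
A real Lipschitz function $\chi$ with $\|\chi\|_\infty=1/2$ equals $\sin\phi$, where $\phi:=\arcsin\chi$ satisfies $\Lip(\phi)\le2\Lip(\chi)$. This gives \eqref{mult} for such $\chi$, and then for all $\chi$ by linearity.

\emph{The identity.} Put $\Gamma_t(\phi,\theta):=\frac1{2t^2}[\phi,[\theta,P_t]]$. This expression is symmetric and bilinear, and $\|\Gamma_t(\phi,\phi)\|\lesssim\Lip(\phi)^2$ by Lemma \ref{bernstein}. The same lemma and Taylor's formula give, for fixed $\phi$ and $v,u\in V$,
\[
 \fa_t(e^{i\phi}v,e^{i\phi}u)=\fa_t(v,u)+i\fa_t(\phi v,u)-i\fa_t(v,\phi u)+\skp{\Gamma_t(\phi,\phi)v,u}+O(t^\delta).
\]
All terms containing $\fa_t$ converge by \eqref{approx}. By density of $V$ and polarization, $\Gamma_t(\phi,\theta)$ converges weakly to a bounded operator $\Gamma(\phi,\theta)$, and \eqref{identity} holds.

\emph{$\Gamma$ is a multiplication operator.} Fix $u\in V$. By \eqref{identity}, $Q(\theta):=\fa(e^{i\theta}u)$ is a polynomial of degree at most two on $\Lip_b(X)$, so that
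\[
 Q(\theta+\phi)+Q(\theta-\phi)-2Q(\theta)=2\skp{\Gamma(\phi)u,u}.
\]
Applying \eqref{identity} to $e^{i\theta}u$, we see that the left side also equals $2\skp{\Gamma(\phi)e^{i\theta}u,e^{i\theta}u}$. Hence $\Gamma(\phi)$ commutes with all $e^{i\theta}$. These generate $L^\infty(X)$ as a von Neumann algebra, so $\Gamma(\phi)\in L^\infty(X;\C^{N\times N})$. This proves (iii).

The claim on the numerical range follows from $\skp{\Gamma(\phi)u,u}=\lim_{\alpha\to\infty}\alpha^{-2}\fa(e^{i\alpha\phi}u)$. If $\phi$ is constant on $Y$, then $\one_Y\Gamma_t(\phi,\theta)\one_Y=0$, so $\Gamma(\phi,\theta)=0$ on $Y$.

\emph{From {\rm(iii)} to {\rm(ii)}.} Let $q(\alpha):=\fa(e^{i\alpha\phi}u)\in S_\omega$. For $\alpha=1/\cos\omega$,
\[
 2\alpha|\fb_\phi(u,u)|=|q(\alpha)-q(-\alpha)|\le\alpha\re\big(q(\alpha)+q(-\alpha)\big),
\]
so $|\fb_\phi(u,u)|\le\re\fa(u)+C\Lip(\phi)^2\|u\|^2$. Multiplication by $\phi$ is bounded on $V$ by the closed graph theorem. Hence $z\mapsto\fa(e^{z\phi}u,e^{-\bar z\phi}u)$ is entire, and \eqref{identity} identifies it on the imaginary axis. At $z=1$ we obtain
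\[
 \re\fa(e^\phi u,e^{-\phi}u)=\re\big(\fa(u)+\fb_\phi(u,u)-\skp{\Gamma(\phi)u,u}\big)\ge-c\Lip(\phi)^2\|u\|^2 .
\]
Differentiating $\|e^{-\phi}e^{-tL}f\|^2$ now gives $\|e^{-\phi}e^{-tL}f\|\le e^{c\Lip(\phi)^2t}\|e^{-\phi}f\|$. For $f$ supported in $Y$, choose $\phi=-\frac R{2ct}\min(\dist(\cdot,Y),R)$ with $R=\dist(Y,Y')$. This yields (ii).
\end{proof}

\subsection{The principal symbol}

From now on, $L$ satisfies (H1) and (H2). The next proposition completes the proof of Theorem \ref{T2}.

\begin{Prop}\label{symbol}
Let $\phi\in\Lip_b(X)$ and $\Psi(z)=e^{-z}$. Then
\[
 e^{-i\phi/t}\,\Psi(t^2L)\,e^{i\phi/t}\to\Psi(\Gamma(\phi))\qquad\text{strongly as }t\to0 .
\]
If $L$ is self-adjoint, this holds for every bounded continuous $\Psi$ on $[0,\infty)$.
\end{Prop}

\begin{proof}
Both assertions are standard consequences of strong resolvent convergence, which we now prove. Let $f\in H$ and $v_t:=e^{-i\phi/t}(1+t^2L)^{-1}e^{i\phi/t}f$. Then $\fc_t(v_t,w)=\skp{f,w}$ for $w\in V$, where, by \eqref{identity},
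\begin{align*}
 \fc_t(v,w)&:=\skp{v,w}+t^2\fa(e^{i\phi/t}v,e^{i\phi/t}w)\\
 &\phantom{:}=\skp{(1+\Gamma(\phi))v,w}+t^2\fa(v,w)+it\fb_\phi(v,w).
\end{align*}
Fix $u\in V$ and put $w_t:=v_t-u$. By \eqref{mult}, $\|w_t\|_{V,t}$ is bounded. Lemma \ref{small}, applied to $\fa(u,\cdot)$ and $\fb_\phi(u,\cdot)$, gives
\[
 \|w_t\|^2\le\re\fc_t(w_t,w_t)=\re\skp{f-(1+\Gamma(\phi))u,w_t}+o(1).
\]
Thus $\limsup_{t\to0}\|v_t-u\|\le\|f-(1+\Gamma(\phi))u\|$. Now let $u$ tend to $(1+\Gamma(\phi))^{-1}f$ in $H$.
\end{proof}

\begin{Def}
A \emph{symbol} is a function $\xi\mapsto\sum_{j,k}a^0_{jk}\xi_j\xi_k$ on $\R^n$, with $a^0_{jk}=a^0_{kj}\in\C^{N\times N}$, whose values have numerical range in $S_\omega$. It is \emph{elliptic} if its Hermitian part is positive definite for $\xi\ne0$. The \emph{principal symbol} of $L$ in a chart $(K,\kappa)$ is
\[
 a(y,\xi):=\sum_{j,k}a_{jk}(y)\xi_j\xi_k,\qquad a_{jk}:=\Gamma(\kappa_j,\kappa_k),\qquad y\in E .
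\]
\end{Def}

Ellipticity does not have to be assumed in the applications, because it follows from an upper bound on the spectrum.

\begin{Lemma}\label{lower}
In every $n$-dimensional chart,
\begin{equation}\label{fatou}
 \frac1{(2\pi)^n}\int_E\int_{\R^n}|e^{-a(y,\xi)}|^2\,d\xi\,dy\le\liminf_{t\to0}\,t^n\|P_t\one_K\|_{\cS^2}^2 .
\end{equation}
If the right side is finite, then $a(y,\cdot)$ is elliptic for almost every $y\in E$.
\end{Lemma}

\begin{proof}
Let $u_\nu:=U^*(\one_Ee_\nu)$, where $e_1,\dots,e_N$ is the standard basis of $\C^N$. Plancherel's theorem, applied to the range of $UP_t^*$, and a change of variables give
\[
 t^n\|P_t\one_K\|_{\cS^2}^2=t^n\|P_tU^*\|_{\cS^2}^2=\frac1{(2\pi)^n}\sum_\nu\int_{\R^n}\|P_t(e^{i\xi\cdot\kappa/t}u_\nu)\|^2\,d\xi .
\]
So \eqref{fatou} follows from Proposition \ref{symbol} and Fatou's lemma.

Suppose that $a(y,\cdot)$ is not elliptic. For some unit vector $v\in\C^N$, the non-negative quadratic form $q(\xi):=\re\skp{a(y,\xi)v,v}$ is then degenerate. Hence $\{q<\eta\}$ has infinite measure for all $\eta>0$. Write $B:=a(y,\xi)$ and $v_s:=e^{-sB}v$. We have $\int_0^1\re\skp{Bv_s,v_s}\,ds\le1/2$, so the Cauchy--Schwarz inequality for sectorial forms gives
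\[
 |e^{-B}v|\ge1-\int_0^1|\skp{Bv_s,v}|\,ds\ge1-C_\omega\,q(\xi)^{1/2}.
\]
The inner integral in \eqref{fatou} is therefore infinite at such a point $y$.
\end{proof}

\section{Weyl's law via Davies--Gaffney estimates}

\subsection{Freezing the symbol -- via weak type estimates}

Fix a chart and $\psi(z)=z^Me^{-z}$ with an integer $M\ge0$. For those $y\in E$ at which the symbol is elliptic, we write \eqref{classical} as
\[
 G_tf(y):=\int_{\R^n}g_y(z)f(y-tz)\,dz,\qquad g_y(z):=\frac1{(2\pi)^n}\int_{\R^n}e^{iz\cdot\xi}\psi(a(y,\xi))\,d\xi .
\]
The function $g_y$ belongs to the Schwartz space and depends continuously, in that space, on the elliptic symbol $a(y,\cdot)$.

We call a measurable set $F\subseteq E$ \emph{regular} if the symbols $a(y,\cdot)$, $y\in F$, lie in a compact set of elliptic symbols. The elliptic part of $E$ is an increasing union of regular sets. For regular $F$, the operators $\one_FG_t$ are uniformly bounded on $L^2$.

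The precise form of Theorem \ref{T3} is the following.

\begin{Theorem}\label{freeze}
The family $U\psi(t^2L)-G_tU$ is negligible on the set of those $y\in E$ at which $a(y,\cdot)$ is elliptic.
\end{Theorem}

We first show that $t^2L$ acts like a differential operator, up to an error that is small against test functions with two bounded derivatives. For a Schwartz function $\chi$ on $\R^n$, put
\[
 \|\chi\|_{C^2,t}:=\sum_{|\beta|\le2}t^{|\beta|}\|\partial^\beta\chi\|_\infty .
\]
As multipliers on $X$, the symbols $\chi$, $\chi_k$ and $\chi_{jk}$ denote $\chi\circ\kappa$, $(\partial_k\chi)\circ\kappa$ and $(\partial_j\partial_k\chi)\circ\kappa$.

\begin{Lemma}\label{equation}
For every $u\in H$ there is a function $\eps(t)\to0$ such that, for all $v\in\mathcal D(L)$ and all Schwartz functions $\chi$,
\begin{equation}\label{approxeq}
 t^2\Big|\Big\langle\chi Lv+\sum_{j,k}\chi_{jk}a_{jk}v,\ u\Big\rangle\Big|\le\eps(t)\,\|\chi\|_{C^2,t}\,\|(1+t^2L)v\| .
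\end{equation}
\end{Lemma}

\begin{proof}
The left side is at most $C\|u\|\,\|\chi\|_{C^2,t}\|(1+t^2L)v\|$. By density we may therefore assume $u\in V$. We claim that
\begin{equation}\label{chain}
 \fa(v,\bar\chi u)+\sum_{j,k}\skp{\chi_{jk}a_{jk}v,u}=\fa(\chi v,u)-\sum_k\fb_{\kappa_k}(\chi_kv,u).
\end{equation}
For $\chi(y)=e^{-i\xi\cdot y}$, this is \eqref{identity} with $\phi=\xi\cdot\kappa$ and with $\chi v$ in place of $v$. The general case follows by Fourier inversion. The integrals converge in $V$: by \eqref{mult}, multiplication by $e^{i\xi\cdot\kappa}$ on $V$ is norm continuous in $\xi$ and has norm $O(1+|\xi|)$.

The left side of \eqref{chain} is the inner product in \eqref{approxeq}. On the right side, $\fa(\cdot,u)$ and $\fb_{\kappa_k}(\cdot,u)$ are continuous functionals on $V$ that do not depend on $\chi$, $v$ or $t$. By Lemma \ref{small} and \eqref{mult}, $t^2$ times the right side is bounded by
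\[
 \eps(t)\,t\Big(\|\chi v\|_{V,t}+\sum_k\|\chi_kv\|_{V,t}\Big)\lesssim\eps(t)\|\chi\|_{C^2,t}\|v\|_{V,t}.
\]
Finally, $\|v\|_{V,t}\le\|(1+t^2L)v\|$.
\end{proof}

\begin{Lemma}\label{allard}
Let $F\subseteq E$ be measurable and $-\lambda\notin S_\omega$. Let $a^0$ be an elliptic symbol, $L_0:=-\sum a^0_{jk}\partial_j\partial_k$, and suppose that $|a_{jk}-a^0_{jk}|\le\vartheta$ on $F$. Then
\[
 \one_FU(\lambda+t^2L)^{-1}-(\lambda+t^2L_0)^{-1}\one_FU=S_t+S_t',
\]
where $(S_t)$ is negligible on $F$ and
\[
 \|S_t'f\|\le C\vartheta\,\|\one_FU(\lambda+t^2L)^{-1}f\| .
\]
The constant $C$ depends only on $\lambda$, $n$, $\omega$ and the ellipticity constant of $a^0$.
\end{Lemma}

\begin{proof}
Let $\|f\|\le1$, $v:=(\lambda+t^2L)^{-1}f$ and $w:=\one_FUv$. Define
\[
 S_t'f:=(\lambda+t^2L_0)^{-1}\sum_{j,k}t^2\partial_j\partial_k\big((a_{jk}-a^0_{jk})w\big).
\]
Since $|(\lambda+a^0(\xi))^{-1}|\lesssim(1+|\xi|^2)^{-1}$, this term obeys the stated bound. The remaining term $S_tf$ belongs to $L^2$. Using $\lambda v-f=-t^2Lv$, we find that, in the sense of distributions,
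\[
 (\lambda+t^2L_0)S_tf=-t^2\Big(\one_FULv+\sum_{j,k}\partial_j\partial_k(a_{jk}w)\Big)=:T .
\]
Apply Lemma \ref{equation} to the functions $u=U^*(\one_Fe_\nu)$, $1\le\nu\le N$. It gives $|T(\chi)|\le\eps(t)\|\chi\|_{C^2,t}$, uniformly in $f$. By the theorems of Hahn--Banach and Riesz,
\[
 T=\sum_{|\beta|\le2}t^{|\beta|}\partial^\beta\sigma_\beta
\]
with $\C^N$-valued measures $\sigma_\beta$ of total variation at most $\eps(t)$.

The Fourier multipliers $m_\beta(\xi):=(it\xi)^\beta(\lambda+t^2a^0(\xi))^{-1}$ satisfy Mikhlin's condition uniformly in $t$. They are therefore uniformly of weak type $(1,1)$. Since
\[
 e^{s\Delta}S_tf=\sum_{|\beta|\le2}m_\beta(D)\,e^{s\Delta}\sigma_\beta\qquad(s>0),
\]
we get $\|e^{s\Delta}S_tf\|_{L^{1,\infty}}\lesssim\eps(t)$. As $s\to0$, these functions converge to $S_tf$ in $L^2$. Hence $\|S_tf\|_{L^{1,\infty}}\lesssim\eps(t)$, uniformly in $f$.
\end{proof}

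\begin{proof}[Proof of Theorem \ref{freeze}]
Since $|E|<\infty$, it suffices to work on a regular set $F$. Let $\eta>0$, and choose $r$ by Lemma \ref{rational}. Next, for $\vartheta>0$, split $F$ into finitely many measurable sets $F_i$ on each of which the coefficients of $a$ are within $\vartheta$ of their values at a point $y_i\in F_i$. Let $L_i$ be the constant coefficient operator with symbol $a(y_i,\cdot)$. It is $\omega$-accretive. On $F_i$ we decompose $U\psi(t^2L)f-G_tUf$ as $I_1+\dots+I_5$, where
\begin{align*}
 I_1&:=U(\psi-r)(t^2L)f, & I_2&:=Ur(t^2L)f-r(t^2L_i)\one_{F_i}Uf,\\
 I_3&:=(r-\psi)(t^2L_i)\one_{F_i}Uf, & I_4&:=-\psi(t^2L_i)\one_{\R^n\setminus F_i}Uf,\\
 I_5&:=\big(\psi(t^2L_i)-G_t\big)Uf. &&
\end{align*}
This defines five functions on $F$. Let $\|f\|\le1$.

By the choice of $r$ and the disjointness of the $F_i$, both $I_1$ and $I_3$ have norm at most $\eta$ in $L^2(F)$.

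To $I_2$ we apply Lemma \ref{allard} for each $F_i$ and each pole of $r$, and we sum the squares of the resulting bounds over $i$. Thus $I_2$ is the sum of a negligible term and a term of norm at most $C_{r,F}\,\vartheta$ in $L^2(F)$. The constant does not depend on the partition. We choose $\vartheta$ so small that $C_{r,F}\,\vartheta\le\eta$ and
\[
 |g_y(z)-g_{y_i}(z)|\le\eta(1+|z|)^{-n-1}\qquad(y\in F_i).
\]
Young's inequality then gives $\|I_5\|_{L^2(F)}\le C_n\eta$.

Finally, $I_4$ is negligible. Indeed, by the Cauchy--Schwarz inequality,
\[
 \|I_4\|_{L^1(F_i)}\le\int_{\R^n}|g_{y_i}(z)|\,\big|(F_i-tz)\setminus F_i\big|^{1/2}\,dz,
\]
and this tends to $0$ by dominated convergence.

Chebyshev's inequality now shows that, for every $\eps>0$,
\[
 \limsup_{t\to0}\ \sup_{\|f\|\le1}\big|\{y\in F:|U\psi(t^2L)f-G_tUf|>2\eps\}\big|\le C_n\eta^2/\eps^2 .
\]
As $\eta$ was arbitrary, the theorem follows.
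\end{proof}

Convergence in measure cannot be replaced by convergence in the $L^2$ operator norm. For the Dirichlet Laplacian of an interval, the reflected Gaussian at an endpoint has an operator norm that does not tend to $0$.

\subsection{Spectral asymptotics -- via Schatten norms}\label{sec-weyl}

We now take $\psi(z)=e^{-z}$ and assume (H3). We fix an atlas and write $\int_{T^*X}dy\,d\xi$ for the sum over its charts of the integrals over $E\times\R^n$. Put
\[
 h_t:=t^n[P_t],\qquad h(y):=\frac1{(2\pi)^n\rho(y)}\int_{\R^n}|e^{-a(y,\xi)}|^2\,d\xi .
\]
Both are functions on $X$, the second one being defined chart by chart. For self-adjoint $L$, we have $h_t(x)=t^n\tr p_{2t^2}(x,x)$, where the diagonal is defined by the semigroup law.

\begin{Theorem}\label{weyl}
Let $L$ satisfy {\rm(H1)}, {\rm(H2)} and {\rm(H3)}.
\begin{enumerate}
\item[\rm(i)] The principal symbol is elliptic almost everywhere, and $h\in L^1(X)$.
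\item[\rm(ii)] In every $n$-dimensional chart, $t^n[UP_t-G_tU]\to0$ in measure on $E$. Moreover, $h_t\to h$ in measure on $X$.
\item[\rm(iii)] If $(h_t)_{0<t\le1}$ is uniformly integrable, then for every $b\in L^\infty(X)$
\begin{equation}\label{trace}
 \lim_{t\to0}t^{n/2}\tr(be^{-tL})=\frac1{(2\pi)^n}\int_{T^*X}b(y)\tr e^{-a(y,\xi)}\,dy\,d\xi .
\end{equation}
\item[\rm(iv)] Let $L$ be self-adjoint, and let $\nu(y,\xi)$ be the number of eigenvalues of $a(y,\xi)$ in $[0,1]$. Then
\begin{equation}\label{weylgen}
 \lim_{\lambda\to\infty}\lambda^{-n/2}\cN(\lambda)=\frac1{(2\pi)^n}\int_{T^*X}\nu(y,\xi)\,dy\,d\xi
\end{equation}
holds if and only if $(h_t)_{0<t\le1}$ is uniformly integrable.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Sum \eqref{fatou} over the atlas and use (H3) and Lemma \ref{lower}.

(ii) Let $F$ be a regular set in a chart, and put $D_t:=\one_F(UP_t-G_tU)$. This family is uniformly bounded, and it is negligible by Theorem \ref{freeze}. We claim that
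\begin{equation}\label{traceclass}
 \|D_t\|_{\cS^1}\lesssim t^{-n}.
\end{equation}
For $P_t=(P_{t/\sqrt2})^2$ this bound follows from (H3). For the other term, let $\widetilde G_t$ be defined like $G_t$, with $(1-\Delta)^ng_y$ in place of $g_y$. Then
\[
 \one_FG_tU=(\one_F\widetilde G_t)\big((1-t^2\Delta)^{-n}\one_E\big)U,
\]
and the two factors in parentheses have Hilbert--Schmidt norm $O(t^{-n/2})$. This proves \eqref{traceclass}. In particular, $\int_Ft^n[D_t]\le C$.

Fix $\Lambda>0$. Let $F_t:=\{y\in F:t^n[D_t](y)\le\Lambda\}$ and $B_t:=\one_{F_t}D_t$, so that $|F\setminus F_t|\le C/\Lambda$. Apply Lemma \ref{random} to the negligible family $(B_t)$ and the vectors $f_{i,t}:=t^{n/2}B_t^*e_i$, where $(e_i)$ is an orthonormal basis of $L^2(F;\C^N)$. It shows that $t^n[B_tB_t^*]\to0$ in measure. On the other hand, $t^n[B_tB_t^*]\le\|B_t\|^2\Lambda$. By bounded convergence,
\[
 t^n\|B_t\|_{\cS^4}^4=\int_Ft^n[B_tB_t^*]\,dy\to0 .
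\]
H\"older's inequality for the singular values and \eqref{traceclass} now give
\[
 \int_{F_t}t^n[D_t]\,dy=t^n\|B_t\|_{\cS^2}^2\le\big(t^n\|B_t\|_{\cS^1}\big)^{2/3}\big(t^n\|B_t\|_{\cS^4}^4\big)^{1/3}\to0 .
\]
Since $\Lambda$ was arbitrary, $t^n[D_t]\to0$ in measure on $F$. By Lemma \ref{lower}, regular sets exhaust $E$, which proves the first assertion.

At every density point $y$ of $E$ at which the symbol is elliptic,
\[
 t^n[G_tU](y)=\int_{\R^n}|g_y(z)|^2\one_E(y-tz)\,dz\to\int_{\R^n}|g_y(z)|^2\,dz=\rho(y)h(y).
\]
As $t^n[UP_t]=\rho h_t$, the triangle inequality gives $h_t\to h$ in measure on each chart, and hence on $X$.

(iii) First let $b$ vanish outside a regular set $F$. We have $t^n[D_t]\le2\rho h_t+C$ on $F$, so these functions are uniformly integrable for Lebesgue measure. By (ii),
\begin{equation}\label{HS}
 t^n\|D_t\|_{\cS^2}^2\to0 .
\end{equation}
By continuity of translations, also
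\begin{equation}\label{HS2}
 t^n\|\one_FG_t\one_{\R^n\setminus F}\|_{\cS^2}^2=\int_F\int_{\R^n}|g_y(z)|^2\one_{\R^n\setminus F}(y-tz)\,dz\,dy\to0 .
\end{equation}
With $Z_t:=\one_FG_t\one_F$, we thus have $\one_FUP_t=Z_tU+R_t$ and $\|R_t\|_{\cS^2}=o(t^{-n/2})$. Using this twice,
\[
 \one_FUP_t^2=Z_t^2U+Z_tR_t+R_tP_t .
\]
The last two terms have trace norm $o(t^{-n})$. Hence $\tr(bP_t^2)=\tr(bZ_t^2)+o(t^{-n})$. The function $k(y,z):=\one_F(y)g_y(z)$ is square integrable on $\R^{2n}$, and
\[
 t^n\tr(bZ_t^2)=\iint b(y)\tr\big(k(y,z)\,k(y-tz,-z)\big)\,dy\,dz .
\]
The shears $(y,z)\mapsto(y-tz,z)$ act continuously on $L^2(\R^{2n})$, so the limit is
\[
 \int_Fb(y)\tr(g_y*g_y)(0)\,dy=\frac1{(2\pi)^n}\int_F\int_{\R^n}b(y)\tr e^{-2a(y,\xi)}\,d\xi\,dy .
\]
Since $P_t^2=e^{-2t^2L}$, rescaling $\xi$ gives \eqref{trace} for this $b$.

Finite disjoint unions of regular sets cover $X$ up to a set $Y$ of arbitrarily small measure. For any $b\in L^\infty(X)$,
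\[
 t^n|\tr(\one_YbP_t^2)|\le\|b\|_\infty\,t^n\|\one_YP_t\|_{\cS^2}\|P_t\|_{\cS^2}\lesssim\|b\|_\infty\Big(\int_Yh_t\,d\mu\Big)^{1/2},
\]
which is small uniformly in $t$. The contribution of $Y$ to the limiting integral is at most $\|b\|_\infty\int_Yh\,d\mu$, because $|\tr e^{-2a}|\le|e^{-a}|^2$. This proves (iii).

(iv) The matrices $a(y,\xi)$ are now Hermitian, non-negative and homogeneous of degree two in $\xi$. Therefore
\[
 \int_{\R^n}\tr e^{-a(y,\xi)}\,d\xi=\Big(\int_0^\infty s^{n/2}e^{-s}\,ds\Big)\int_{\R^n}\nu(y,\xi)\,d\xi .
\]
Karamata's theorem \cite[Section XIII.5]{Feller} states that $\lambda^{-n/2}\cN(\lambda)\to c$ if and only if $t^{n/2}\tr e^{-tL}\to c\int_0^\infty s^{n/2}e^{-s}\,ds$. So \eqref{weylgen} is equivalent to \eqref{trace} with $b=1$, that is, to $\int h_t\,d\mu\to\int h\,d\mu$.

Uniform integrability implies this by (iii). Conversely, convergence of the integrals and (ii) give $h_t\to h$ in $L^1(X)$ by Scheff\'e's lemma. For $t_0\le t\le1$ we have $[P_t]\le[P_{t_0}]$, so $h_t\le t_0^{-n}h_{t_0}$. The whole family is thus uniformly integrable.
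\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Schur's test, \eqref{poisson} implies (H2) with $2\gamma=2+\delta$. It also gives $h_t\le C$, hence (H3) and uniform integrability.

Every compact $K\subseteq\Omega$ is a chart, with any bounded Lipschitz $\kappa$ that is the identity on $K$. By the locality assertion of Theorem \ref{carre}, the matrices $(a_{jk})$ of these charts are restrictions of a single bounded function $A$. It is real, symmetric and non-negative, because $N=1$ and $\omega=0$. Inequality \eqref{fatou} reads
\[
 (8\pi)^{-n/2}\int_K(\det A)^{-1/2}\,dx\le C|K| .
\]
Thus $\det A$ is bounded below, and $A$ is uniformly positive definite. Formula \eqref{weylgen} becomes \eqref{weyl-intro}.

Each $K$ is regular up to a null set. By \eqref{HS} and \eqref{HS2}, the part of \eqref{clt} with $x\in K$ tends to $0$. The remaining part is $O(|\Omega\setminus K|)$ uniformly in $t$, which proves \eqref{clt}.

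It remains to give a counterexample for $\delta=0$. The function $m(s):=s(2+\sin\log s)$ is strictly increasing on $(0,\infty)$. Let $L:=m(-\Delta_D)$, where $\Delta_D$ is the Dirichlet Laplacian of a cube $\Omega$. Then
\[
 m(s)^{-n/2}\cN(m(s))=c_n|\Omega|\,(2+\sin\log s)^{-n/2}+o(1)\qquad(s\to\infty),
\]
which has no limit. To verify \eqref{poisson} with $\delta=0$, consider
\[
 \Psi_t(\xi):=e^{-tm(|\xi|^2/t)}=\exp\big(-|\xi|^2(2+\sin\log(|\xi|^2/t))\big).
\]
Uniformly in $t$, we have $|\partial^\beta(\Psi_t-1)|\lesssim|\xi|^{2-|\beta|}$ for $|\xi|\le1$, and all derivatives of $\Psi_t$ decay rapidly for $|\xi|\ge1$. A dyadic decomposition at the origin shows that the inverse Fourier transform of $\Psi_t$ is $O((1+|z|)^{-n-2})$. So the convolution kernel $k_t$ of $e^{-tm(-\Delta)}$ on $\R^n$ satisfies the required bound.

By the method of images, $p_t(x,y)$ is a signed sum of the values $k_t(x-y')$ over the reflected points $y'$ of $y$, and $|x-y'|\ge|x-y|$. The images in $\Omega$ and the neighbouring cubes are boundedly many, and each obeys the bound. The others contribute $O(t)$ in total, which is also admissible since $\Omega$ is bounded.
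\end{proof}

\subsection{Further consequences}

Let $X$ be a doubling $n$-rectifiable space of finite measure, and let $L$ be a non-negative self-adjoint operator with
\[
 |p_t(x,y)|\le\frac C{\mu(B(x,\sqrt t))}\,e^{-d(x,y)^2/Ct},\qquad 0<t\le1 .
\]
Then $h_t(x)\lesssim t^n/\mu(B(x,t))$. Hence Weyl's law holds for \emph{every} such $L$ as soon as the functions $t^n/\mu(B(\cdot,t))$ are uniformly integrable. This is the volume condition of \cite{AHT}, now without any assumption on curvature or on the nature of $L$. We give two concrete uses of Theorem \ref{weyl}.

\begin{Example}
Let $w\in A_2(\R^n)$, let $\Omega$ be bounded and open, and let $A$ be real, symmetric, bounded and uniformly positive definite. Let $L=-w^{-1}\operatorname{div}(wA\nabla)$ in $L^2(\Omega,w)$, with Dirichlet conditions. Its kernel is dominated by that of an operator of the same type on $\R^n$, which has Gaussian bounds by \cite{FKS,Sturm}. If $B_0$ is a large ball and $\mathcal M$ the Hardy--Littlewood maximal operator, then
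\[
 h_t(x)\lesssim\frac{t^n}{w(B(x,t))}\lesssim\mathcal M(\one_{B_0}w^{-1})(x)\in L^2(w).
\]
So \eqref{weyl-intro} holds, with a constant that does not depend on $w$.
\end{Example}

\begin{Example}
Let $n\ge2$, and let $\mu=\theta\,\mathcal H^n|_\Sigma$ be the weight of a compactly supported rectifiable $n$-varifold in Euclidean space, with $\theta\ge1$, bounded mean curvature and no boundary. Let $L$ be associated with the closure of $\int|\nabla^\Sigma u|^2\,d\mu$ on smooth functions. The form is closable by the first variation formula.

The last step of the proof of Theorem \ref{carre}, with smooth weights, gives (H2). The Michael--Simon inequality \cite[Section 18]{Simon} and Nash's argument \cite{Davies} give $h_t\le C$. Take as charts pieces of $C^1$ graphs, with orthogonal projections as coordinates. Then $a_{jk}=\nabla^\Sigma\kappa_j\cdot\nabla^\Sigma\kappa_k$, and the area formula turns \eqref{weylgen} into
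\[
 \cN(\lambda)\sim c_n\mathcal H^n(\Sigma)\,\lambda^{n/2}.
\]
No regularity theory for the varifold is used.
\end{Example}

Our next consequence extends to abstract operators the transplantation principle of Mityagin and of Kenig, Stanton and Tomas \cite{KST}.

\begin{Cor}\label{transplant}
Let $\Omega\subseteq\R^n$ have positive, possibly infinite, measure. Let $L\ge0$ be self-adjoint in $L^2(\Omega)$ and satisfy \eqref{poisson} for some $\delta>0$. For every bounded continuous $\Psi$ on $[0,\infty)$ and $1\le p<\infty$,
\[
 \|\Psi(-\Delta)\|_{L^p(\R^n)\to L^p(\R^n)}\le\liminf_{t\to0}\|\Psi(t^2L)\|_{L^p(\Omega)\to L^p(\Omega)} .
\]
\end{Cor}

\begin{proof}
Let the right side be $\Lambda<\infty$. The construction of the positive definite matrix $A$ in the proof of Theorem \ref{T1} did not use $|\Omega|<\infty$. Let $g(z)=\sum c_\xi e^{i\xi\cdot z}$ be a trigonometric polynomial with rational frequencies, and put
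\[
 \Phi(y,z):=\sum c_\xi\,\Psi(A(y)\xi\cdot\xi)\,e^{i\xi\cdot z}.
\]
For compact $K\subseteq\Omega$, Proposition \ref{symbol} shows that $\Psi(t^2L)(g(\cdot/t)\one_K)-\Phi(\cdot,\cdot/t)$ tends to $0$ in $L^2(K)$, hence in measure.

Let $\operatorname{Av}$ denote the mean of a periodic function. Approximating the coefficients of $\Phi$ uniformly by simple functions, we see that $\int_K|\Phi(y,y/t)|^p\,dy\to\int_K\operatorname{Av}|\Phi(y,\cdot)|^p\,dy$. Since $\Phi$ is bounded, it follows that
\[
 \int_K\operatorname{Av}|\Phi(y,\cdot)|^p\,dy\le\Lambda^p\,|K|\operatorname{Av}|g|^p .
\]
As $K$ is arbitrary and it suffices to consider countably many $g$, there is a point $y$ at which $A(y)$ is positive definite and $\operatorname{Av}|\Phi(y,\cdot)|^p\le\Lambda^p\operatorname{Av}|g|^p$ for all $g$.

Thus the restriction of $\xi\mapsto\Psi(A(y)\xi\cdot\xi)$ to $s\mathbb Z^n$ is an $L^p$ multiplier of the torus of norm at most $\Lambda$. This holds for rational $s>0$, and by continuity for all $s>0$. A continuous function with this property is a multiplier of $L^p(\R^n)$ of norm at most $\Lambda$ \cite[Theorem VII.3.18]{SW}. A linear change of variables removes $A(y)$.
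\end{proof}

Consequently, the order of smoothness $n/2$ in the H\"ormander-type multiplier theorem of \cite{DOS} cannot be lowered for any individual operator in Corollary \ref{transplant}. Likewise, the Euclidean necessary condition for Bochner--Riesz means of positive order applies to each of them.

Theorem \ref{carre} also shows that some spaces of homogeneous type carry only trivial operators of the kind considered here. The argument adapts the one-dimensional energy image density argument of \cite{BH}.

\begin{Cor}
Suppose that countably many functions $\phi\in\Lip_b(X)$ separate the points of $X$, and that each $\phi_*\mu$ is carried by a Lebesgue null set. Then every $L$ satisfying {\rm(H1)} and {\rm(H2)} is a multiplication operator. This applies to the standard Sierpi\'nski carpet with its Euclidean metric and Hausdorff measure.
\end{Cor}

\begin{proof}
Fix one of the functions $\phi$. Choose open sets $O_k\subseteq\R$ that carry $\phi_*\mu$ and satisfy $|O_k|\to0$. Put $\phi_k:=\int_0^\phi\one_{\R\setminus O_k}(s)\,ds$. Then $\phi_k\to\phi$ uniformly. The function $\phi_k$ is constant on the preimage of each component of $O_k$, so $\Gamma(\phi_k)=0$.

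For $u\in V$, the function $\alpha\mapsto\re\fa(e^{i\alpha\phi_k}u)$ is therefore affine and non-negative, hence constant. By lower semicontinuity and sectoriality, the polynomial $\alpha\mapsto\fa(e^{i\alpha\phi}u)$ is bounded, hence constant. So $L$ commutes with all $e^{i\alpha\phi}$, and these functions generate $L^\infty(X)$.

On the carpet, the ternary digits of either coordinate are independent with probabilities $(\frac38,\frac28,\frac38)$. Its distribution is thus singular.
\end{proof}

\begin{Remark}\label{order}
Theorem \ref{carre} has no direct analogue for the estimates of order $2m=4$ in \cite{Frey}. Hilbert's curve maps $[0,1]$ onto the unit square, preserves measure, is injective off a null set and is H\"older continuous of exponent $\frac12$. It carries the Neumann Laplacian of $[0,1]$ to a self-adjoint operator on the square with
\[
 p_t(x,y)\le Ct^{-1/2}e^{-|x-y|^4/Ct},\qquad 0<t\le1 .
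\]
This implies Gaussian bounds of order four. The form domain contains the constants, but it cannot contain both coordinate functions, since the curve is not rectifiable.
\end{Remark}

\end{document}
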